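# Holomorphic Feynman graph integrals on all compact complex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yan proved that the Feynman graph integrals of holomorphic field theories converge on closed real-analytic Kähler manifolds. We remove both hypotheses. For any compact complex manifold and holomorphic vector bundle, with arbitrary smooth Hermitian metrics, we construct a canonical propagator. It equals the Hodge propagator when the metric is Kähler. Its graph integrands have divisorial singularities, and the principal value, heat kernel and analytic regularizations converge to the same current. We also determine exactly when the Hodge propagator itself has these properties. Its heat-regularized graph integrals all converge if and only if the metric is Kähler. It has divisorial singularities if and only if the metric is Kähler or, on a surface, locally conformally Kähler.

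## 1. Introduction

### 1.1 Previous results

Ultraviolet finiteness of holomorphic field theories on $\mathbb C^n$ was proved at one loop by Williams [Wi] and for all graphs by Wang [W]. Li and Zhou [LZ] treated Riemann surfaces. The best results on curved manifolds of arbitrary dimension are due to Wang and Yan. They assume a closed **real-analytic Kähler** manifold and a **real-analytic** Hermitian holomorphic bundle.

* In [WY1] they show that graph integrands have divisorial singularities on the Fulton–MacPherson compactification. The integrals therefore exist as Cauchy principal values. They note that analyticity is essential to their proof and ask whether it can be removed.
* In [WY2], under the same hypotheses, they show that the principal value, heat kernel and zeta function regularizations converge and agree.

The Kähler hypothesis is a serious restriction. For example, [WY1] proposes applications to twistor spaces, but the only compact Kähler twistor spaces are those of $S^4$ and $\mathbb{CP}^2$ [H].

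### 1.2 The propagator

Let $M$ be a compact connected complex manifold of dimension $n$, with a smooth Hermitian metric $\omega=\sqrt{-1}\,g_{i\bar j}dz^i\wedge d\bar z^j$. Let $E\ne0$ be a holomorphic vector bundle with a smooth Hermitian metric $h$. Brackets of operators are graded, and repeated indices are summed.

Write $\mathsf e^j=d\bar z^j\wedge$, and let $\iota_{\bar j}$ be contraction with $\partial_{\bar j}$. We normalize the metric on forms by $(\mathsf e^i)^*=g^{i\bar j}\iota_{\bar j}$. On $\Omega^{0,\bullet}(M,E)$, let $\Delta=[\bar\partial,\bar\partial^*]$ and let $\Pi$ be the harmonic projection. The *Hodge propagator* used in [WY1, WY2] is $P^H=P_0^H$, where
$$P^H_\epsilon=\int_\epsilon^\infty\bar\partial^*e^{-t\Delta}\,dt .$$

We replace $\bar\partial^*$ by the contracted Chern connection. In holomorphic coordinates and frames this is
$$Q=-g^{i\bar j}\iota_{\bar j}(\partial_i+A_i),\qquad A_i=h^{-1}\partial_ih. \tag{1}$$
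In general $Q^2\neq0$, and $Q$ does not commute with $[\bar\partial,Q]$. We therefore average over the position of $Q$ in the heat flow:
$$D=[\bar\partial,Q],\qquad K_t=\frac1t\int_0^te^{-(t-s)D}\,Q\,e^{-sD}\,ds. \tag{2}$$
The operator $D$ has principal part $-g^{i\bar j}\partial_i\partial_{\bar j}$, but it need not be self-adjoint. For $0\le\epsilon\le1$ define
$$P_\epsilon=\int_\epsilon^1K_t\,dt+S,\qquad S=P^He^{-D}-\Pi\int_0^1K_t\,dt,\qquad P=P_0. \tag{3}$$

We identify an operator $B$ with its kernel by $(B\psi)(z)=\int_wB(z,w)\wedge\psi(w)$. Kernels are $(0,\bullet)$-forms on $M\times M$ with values in $\mathcal V=E\boxtimes(E^*\otimes K_M)$. A nondegenerate holomorphic pairing $E\otimes E\to K_M$, as in [WY1], identifies $\mathcal V$ with $E\boxtimes E$. We do not need such a pairing.

### 1.3 Graph integrals

Fix $\ell\ge0$. For a kernel $B$, let $j^\ell B$ be its holomorphic $\ell$-jet. This is a form with values in the holomorphic jet bundle $J^\ell\mathcal V$, with local components $\partial_z^\alpha\partial_w^\beta B$ for $|\alpha|+|\beta|\le\ell$.

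Let $\Gamma$ be a finite directed graph with ordered vertex and edge sets $\Gamma_0$ and $\Gamma_1$. Multiple edges and self-loops are allowed. Let $\pi_e:M^{\Gamma_0}\to M\times M$ record the endpoints of the edge $e$. A *test form* $\varphi$ is a smooth form on $M^{\Gamma_0}$ with values in the dual of $\bigotimes_e\pi_e^*J^\ell\mathcal V$. Given one kernel $B_e$ for each edge, put
$$\Omega_\varphi(B_e)=\varphi\wedge\bigwedge_{e\in\Gamma_1}\pi_e^*\,j^\ell B_e .$$
This includes the integrands of [WY1, WY2], since Lagrangian densities, pairings and external fields are all absorbed in $\varphi$.

A form has *divisorial singularities* along a normal crossing divisor $\{x_1\cdots x_d=0\}$ if it is locally a finite sum of terms
$$x_1^{-N_1}\cdots x_d^{-N_d}\,\prod_i(\log|x_i|^2)^{k_i}\cdot(\text{smooth form}).$$
No negative power of any $\bar x_i$ is allowed.

Let $\mathrm{Bl}$ be the blow-up of the diagonal in $M\times M$, and let $u$ denote a local equation of its exceptional divisor. Let $X\to M^{\Gamma_0}$ be the Fulton–MacPherson compactification of the configuration space. We use three facts from [FM], as in [WY1]: $X$ is a compact complex manifold; its boundary is a simple normal crossing divisor; and the projection to any two distinct factors lifts to a holomorphic map $X\to\mathrm{Bl}$.

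A *defining function* is a smooth $\varrho\geq0$ on $X$ of the local form $f\prod_{i\le d}|x_i|^{2b_i}$. Here $\{x_1\cdots x_d=0\}$ is the boundary, $f>0$ is smooth, and the $b_i$ are positive integers. The product of squared distances used in [WY1] is an example (§4).

### 1.4 New results

**Theorem A.** *Let $M,g,E,h$ be as in §1.2, with no Kähler or analyticity assumption.*

1. *The kernel $S$ is smooth, and $[\bar\partial,P_\epsilon]=e^{-\epsilon D}-\Pi$. In particular $[\bar\partial,P]=1-\Pi$. Moreover $P-P^H=[\bar\partial,P^HP]$. If $g$ is Kähler, then $P_\epsilon=P^H_\epsilon$.*

2. *Locally on $\mathrm{Bl}$ there are smooth forms $\alpha,\beta$ with*
$$j^\ell P=u^{-n-\ell}\alpha+\beta\log|u|^2 .$$
*The pullback of $j^\ell P_\epsilon$ to the diagonal converges in $C^\infty$ as $\epsilon\to0$. With this limit assigned to self-loops, every integrand $\Omega_\varphi(P)$ has divisorial singularities on $X$.*

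3. *For each $\Gamma$ and $\ell$ there are $\delta>0$, $C$ and $\nu$ such that, for all $\varphi$,*
$$\int_{(0,1]^{\Gamma_1}}\Big|\int_{M^{\Gamma_0}}\Omega_\varphi(K_{t_e})\Big|\prod_et_e^{-\delta}\,dt_e\le C\|\varphi\|_{C^\nu}.$$

4. *There is a current $W_\Gamma$ such that, for every defining function $\varrho$,*
$$\int_{\{\varrho>\eta\}}\Omega_\varphi(P_{\epsilon_e})\longrightarrow W_\Gamma(\varphi).$$
*Here $\eta\ge0$ and the $\epsilon_e\ge0$ tend to zero in any manner, provided that $\eta>0$ or all $\epsilon_e>0$. In particular, the principal value and the heat kernel limit exist and agree.*

5. *Put $P^{(s)}=\int_0^1t^sK_t\,dt+S$. The function $\int\Omega_\varphi(P^{(s_e)})$, defined when all $\operatorname{Re}s_e$ are large, extends holomorphically to $\{\operatorname{Re}s_e>-\delta\}$ for some $\delta>0$. Its value at $0$ is $W_\Gamma(\varphi)$.*

For Kähler metrics, Theorem A answers the question of [WY1]. For non-Kähler metrics, it changes the Hodge propagator by a $\bar\partial$-exact term. The next theorem shows that some change is necessary.

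**Theorem B.** *Let $M,g,E,h$ be as in §1.2.*

1. *For $n\ge2$ there is a constant $c_n\neq0$ such that, for all $f_1,\dots,f_{n-2}\in C^\infty(M)$ and $\phi\in\Omega^{0,n-1}(M)$,*
$$\operatorname{Str}\big(\phi\,P^H_\epsilon f_1P^H_\epsilon\cdots f_{n-2}P^H_\epsilon\big)=\frac{c_n\operatorname{rk}E}{\epsilon}\int_M\partial\omega\wedge\partial f_1\wedge\dots\wedge\partial f_{n-2}\wedge\phi+O(\epsilon^{-1/2}).$$
*The left side is the graph integral of a cycle with $n-1$ vertices. Consequently, $\lim_{\epsilon\to0}\int\Omega_\varphi(P_\epsilon^H)$ exists for all graphs and test forms if and only if $g$ is Kähler.*

2. *If $n\ne2$, then $P^H$ has divisorial singularities on $\mathrm{Bl}$ if and only if $g$ is Kähler. If $n=2$, this holds if and only if $g$ is locally conformally Kähler.*

These theorems concern finiteness. We make no claim about the cancellation of gauge anomalies.

**Sources of the methods.** The antiholomorphic Getzler filtration in §3 comes from [WY1]. We apply it to Taylor series, and use a commutator identity in place of Kähler normal coordinates and curvature symmetries. The average (2) is the $dt$-component of a superconnection exponential, as in Quillen's transgression [Q]. The angular averaging in §5 goes back to Herrera and Lieberman [HL]; see [BS] for unrestricted limits of regularized residue currents. That torsion obstructs Getzler rescaling is familiar from local index theory [B].

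## 2. Preliminaries

### 2.1 The adjoint of $\bar\partial$

Let $\mathsf H$ be $\det g$ times the matrix of the metric on $E\otimes\Lambda^{0,\bullet}$. Since $\bar\partial=\partial_{\bar i}\mathsf e^i$, integration by parts gives
$$\bar\partial^*=-g^{i\bar j}\iota_{\bar j}(\partial_i+\mathsf H^{-1}\partial_i\mathsf H),\qquad 
\mathsf H^{-1}\partial_i\mathsf H=A_i+g^{m\bar k}\partial_ig_{m\bar k}-g^{m\bar l}(\partial_ig_{m\bar k})\,\mathsf e^k\iota_{\bar l}.$$
Moving $\mathsf e^k$ to the left, we obtain
$$\bar\partial^*=-g^{i\bar j}\iota_{\bar j}(\partial_i+A_i+\theta_i)+\tau, \tag{4}$$
where
$$\theta_i=g^{m\bar k}(\partial_ig_{m\bar k}-\partial_mg_{i\bar k}),\qquad 
\tau=-g^{i\bar j}g^{m\bar l}(\partial_ig_{m\bar k})\,\mathsf e^k\iota_{\bar j}\iota_{\bar l}.$$
The tensor $\tau$ is a nonzero constant multiple of $\partial\omega$ with two indices raised. Wherever $d\omega=0$, we have $\bar\partial^*=Q$.

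### 2.2 Heat kernels

Near the diagonal, let $\sigma(z,w)$ be the squared distance for the norm $|v|^2=g_{i\bar j}v^i\bar v^j$. In a chart put $\zeta=z-w$. Subscripts on $\sigma$ denote derivatives in $z$. We have
$$\sigma=g_{i\bar j}(w)\zeta^i\bar\zeta^j+O(|\zeta|^3),\qquad g^{i\bar j}(z)\,\sigma_i\sigma_{\bar j}=\sigma. \tag{5}$$

We use the standard heat expansion [BGV, Theorems 2.26 and 2.30], summed by Borel's lemma.

> Let $\mathcal D$ be a differential operator on a vector bundle over $M$, with smooth coefficients and principal part $-g^{i\bar j}\partial_i\partial_{\bar j}$. It need not be self-adjoint. Its heat semigroup acts on smooth sections, continuously for $t\geq0$. Off the diagonal, the heat kernel is smooth for $t\ge0$ and vanishes to infinite order at $t=0$. Near the diagonal it equals
> $$e^{-\sigma/t}\,t^{-n}a(t,z,w)+\kappa(t,z,w). \tag{6}$$
> Here $a$ and $\kappa$ are smooth for $t\ge0$, and $\kappa$ vanishes to infinite order at $t=0$. Relative to the Riemannian volume, $a(0,w,w)=\pi^{-n}\mathrm{id}$. Replacing $a$ by its Taylor series in $t$ and dropping $\kappa$ gives a formal solution of the heat equation.

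When kernels are written as forms, the identity of $E\otimes\Lambda^{0,\bullet}$ corresponds to a nonzero multiple of
$$\mathrm{id}_E\otimes d^n\bar\zeta\wedge d^nw,\qquad d^n\bar\zeta=d\bar\zeta^1\wedge\dots\wedge d\bar\zeta^n. \tag{7}$$
Indeed, $d^n\bar\zeta\wedge d\bar w^J=d^n\bar\zeta\wedge d\bar z^J$ for every multi-index $J$. From now on we suppress the frame $d^nw$ of $K_M$.

Write $\mathcal D=-g^{i\bar j}\partial_i\partial_{\bar j}+B^i\partial_i+C^{\bar j}\partial_{\bar j}+C_0$, and set $\mathcal L=t\,e^{\sigma/t}(\partial_t+\mathcal D)e^{-\sigma/t}$. By (5),
$$\mathcal L=t\partial_t+t\mathcal D+g^{i\bar j}(\sigma_i\partial_{\bar j}+\sigma_{\bar j}\partial_i+\sigma_{i\bar j})-B^i\sigma_i-C^{\bar j}\sigma_{\bar j}. \tag{8}$$

### 2.3 Proof of Theorem A(1)

Put $R=\int_0^1K_t\,dt$. Both $R$ and its formal adjoint preserve smooth forms, since the adjoint is given by the same formula with $D^*$ and $Q^*$. Thus the finite rank operator $\Pi R$ has a smooth kernel. So does $P^He^{-D}$, and hence so does $S$.

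The operator $D$ commutes with $\bar\partial$, so $[\bar\partial,K_t]=De^{-tD}$. Also
$$[\bar\partial,S]=(1-\Pi)e^{-D}-\Pi(1-e^{-D})=e^{-D}-\Pi .$$
This gives $[\bar\partial,P_\epsilon]=e^{-\epsilon D}-\Pi$. Since $\Pi P=0$ and $P^H\Pi=0$,
$$[\bar\partial,P^HP]=(1-\Pi)P-P^H(1-\Pi)=P-P^H.$$

If $g$ is Kähler, then $Q=\bar\partial^*$ and $K_t=\bar\partial^*e^{-t\Delta}$. Hence $\Pi R=0$ and $S=\int_1^\infty K_t\,dt$, so $P_\epsilon=P_\epsilon^H$. ∎

## 3. The structure of $K_t$

Work near the diagonal in coordinates $(\zeta,w)$, with a holomorphic frame of $E$. Operators on $M$ act in the variable $z$. Thus $\partial_i=\partial/\partial\zeta^i$, $\iota_{\bar j}d\bar\zeta^k=\delta_j^k$ and $\iota_{\bar j}d\bar w^k=0$.

In this section $\bar\partial$ is the total Dolbeault operator of $M\times M$. Its $w$-part anticommutes with $Q$, so $D=[\bar\partial,Q]$ still holds.

Let $\mathcal J$ be the ideal generated by the $\bar\zeta^j$ and $d\bar\zeta^j$ in the algebra of smooth matrix-valued $(0,\bullet)$-forms. Let $\mathcal J^k$ be its powers, with $\mathcal J^0$ the whole algebra. Put
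$$\iota=\bar\zeta^j\iota_{\bar j}.$$

**Lemma 1.**

(a) *A smooth form lies in $\mathcal J^k$ if its Taylor series along $\zeta=0$ contains only monomials $\zeta^\alpha\bar\zeta^\beta d\bar\zeta^Id\bar w^J$ with $|\beta|+|I|\ge k$.*

(b) *There are smooth functions $s_{i\bar j}$, equal to $g_{i\bar j}$ on the diagonal, with $\sigma=s_{i\bar j}\zeta^i\bar\zeta^j$.*

*Proof.* (a) By Borel's lemma, the form differs from an element of $\mathcal J^k$ by a form vanishing to infinite order on $\zeta=0$. Such a form is $|\zeta|^{2k}$ times a smooth form.

(b) Set $\bar\zeta=0$ in the Taylor series of $\sigma$. Suppose the result is nonzero, and let $q(\zeta)$ be its lowest homogeneous part. By (5), $\deg q\geq3$. Since $g^{i\bar j}\sigma_{\bar j}=\zeta^i+O(|\zeta|^2)$, the second equation in (5) gives $\zeta^i\partial_iq=q$. This is impossible.

As $\sigma$ is real, every monomial in its Taylor series is therefore divisible by some $\zeta^i\bar\zeta^j$. Conclude as in (a). ∎

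Call a family of kernels *regular of order $m$* if, near the diagonal, it has the form
$$e^{-\sigma/t}\Big(\sum_{k=1}^mt^{-k}p_k+p_0(t)\Big)+\kappa(t),\qquad p_k\in\mathcal J^k+\iota\mathcal J^{k-1}\quad(k\geq 1). \tag{9}$$
Here $p_1,\dots,p_m$ are independent of $t$, while $p_0$ and $\kappa$ are smooth for $t\in[0,1]$.

**Proposition 2.** *Let $Q$ be either the operator (1) or $\bar\partial^*$, and define $D$ and $K_t$ by (2). Over any chart on which $Q$ has the form (1), the family $j^\ell K_t$ is regular of order $n+1+\ell$.*

*Proof.* **Step 1: formal series.** The operators $e^{-tD}$ and $tK_t$ form the first column of the heat semigroup of
$$\begin{pmatrix}D&0\\-Q&D\end{pmatrix}.$$
So both have expansions (6), with amplitudes $t^{-n}a$ and $t^{-n}b$ respectively. Moreover $b(0,w,w)=0$, and $K_t$ is smooth up to $t=0$ off the diagonal.

Let $\hat a$ and $\hat b$ be the expansions of these two amplitudes in $t,\zeta,\bar\zeta$. They are formal series in the monomials
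$$t^m\zeta^\alpha\bar\zeta^\beta\,d\bar\zeta^I d\bar w^J,\qquad m\geq -n,$$
with coefficients that are smooth matrix functions of $w$. Give such a monomial
$$\text{weight }\ m+|\beta|+|I|,\qquad\qquad\text{height }\ 3m+|\alpha|+|\beta| .$$
Let $\mathcal F^k$ be the space of Laurent series in $t$ of this kind whose monomials all have weight at least $k$.

For an operator $B$, write $\widetilde B=e^{\sigma/t}Be^{-\sigma/t}$. Let $\mathcal L$ be the operator (8) for $\mathcal D=D$. The formal heat equations are
$$\mathcal L\hat a=0,\qquad\mathcal L\hat b=t\widetilde Q\hat a. \tag{10}$$

By Lemma 1(b), $\sigma$, $\sigma_i$ and $\bar\partial\sigma$ lie in $\mathcal F^1$. Hence $\widetilde{\bar\partial}$ and $\widetilde{\partial_i}$ preserve each $\mathcal F^k$. So do $\iota$ and multiplication by smooth functions. The operators $\widetilde Q$ and $\widetilde{\partial_t}=\partial_t+\sigma/t^2$ lower weight by at most one. It follows that $\mathcal L=t\widetilde{\partial_t}+t[\widetilde{\bar\partial},\widetilde Q]$ preserves each $\mathcal F^k$.

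**Step 2: propagation of weight.** Let $f$ be a series involving only powers $t^m$ with $m\ge-n$. Its *initial part* consists of the terms with $m=-n$ and $\alpha=\beta=0$. We claim:
$$\text{if }\mathcal Lf\text{ and the initial part of }f\text{ lie in }\mathcal F^k,\text{ then }f\in\mathcal F^k. \tag{11}$$

By (5) and (8), $\mathcal L=\mathcal L_0+\mathcal L_1$, where
$$\mathcal L_0=t\partial_t+n+\zeta^i\partial_i+\bar\zeta^j\partial_{\bar j}$$
and $\mathcal L_1$ strictly raises height. In particular, the term $tD$ raises height by at least $3-2=1$. The operator $\mathcal L_0$ multiplies a monomial by $m+n+|\alpha|+|\beta|$, which is positive outside the initial part.

Let $f'$ be the part of $f$ of weight less than $k$. Then $\mathcal Lf'\in\mathcal F^k$, and $f'$ has zero initial part. Suppose $f'\ne0$, and let $f_0'$ be its part of lowest height. The part of $\mathcal Lf'$ of that height is $\mathcal L_0f_0'$. This is nonzero and has weight less than $k$, a contradiction. This proves (11).

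By (7), the initial part of $\hat a$ is a multiple of $t^{-n}d^n\bar\zeta$, which has weight zero. So (10) and (11) give $\hat a\in\mathcal F^0$.

**Step 3: a commutator identity.** Put
$$\Lambda=[\bar\partial,\iota]=\bar\zeta^j\partial_{\bar j}+d\bar\zeta^j\wedge\iota_{\bar j}.$$
Because $Q$ has the form (1), $[Q,\iota]=0$. The Jacobi identity and the relation $[\Lambda,\iota_{\bar j}]=-\iota_{\bar j}$ then give
$$[D,\iota]=[Q,\Lambda]=Q+Q',\qquad Q'=-\bar\zeta^k[\partial_{\bar k},Q].$$
The operator $Q'$ is a sum of terms $\bar\zeta^k\iota_{\bar j}\partial_i$ and $\bar\zeta^k\iota_{\bar j}$ with smooth coefficients. Hence $\widetilde{Q'}$ preserves $\mathcal F^0$. By (10),
$$\mathcal L(\iota\hat a-\hat b)=t(\widetilde Q+\widetilde{Q'})\hat a-t\widetilde Q\hat a=t\widetilde{Q'}\hat a\in\mathcal F^1 .$$
The initial parts of $\iota\hat a$ and $\hat b$ vanish. So (11) gives
$$\hat b-\iota\hat a\in\mathcal F^1 .$$

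**Step 4: return to smooth forms.** For $1\le k\le n+1$, let $a_k$ and $p_k$ be the coefficients of $t^{1-k}$ in the expansions of $t^{-n}a$ and $t^{-n}b$. They are smooth forms. By Lemma 1(a) and Steps 2 and 3,
$$a_k\in\mathcal J^{k-1},\qquad p_k-\iota a_k\in\mathcal J^k.$$
Dividing the expansion of $tK_t$ by $t$ shows that $K_t$ is regular of order $n+1$.

Finally, let $Z$ be a holomorphic coordinate derivative in $z$ or $w$. It preserves $\mathcal J^k$ and commutes with $\iota$. Acting on the Gaussian, it produces the factor $-Z\sigma/t$, where $Z\sigma$ is a function in $\mathcal J$. Hence $Z$ takes regular families of order $m$ to regular families of order $m+1$. ∎

## 4. Singularities: proof of Theorem A(2)

Write $j^\ell K_t$ in the form (9), with $m=n+1+\ell$.

**Self-loops.** For $k\geq1$, the form $p_k$ lies in $\mathcal J$, so its pullback to the diagonal vanishes. The pullback of $j^\ell K_t$ is therefore smooth up to $t=0$. This proves the assertion about the diagonal.

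**The blow-up.** Up to a permutation of indices, a chart of $\mathrm{Bl}$ is given by $\zeta=u\lambda$ with $\lambda=(1,\lambda^2,\dots,\lambda^n)$. By Lemma 1(b),
$$\sigma=|u|^2s,\qquad s>0\text{ smooth}. \tag{12}$$
We have $d\bar\zeta^j=\bar\lambda^jd\bar u+\bar u\,d\bar\lambda^j$. So for $k\ge1$, an element of $\mathcal J^k$ pulls back to $\bar u^k\alpha+\bar u^{k-1}d\bar u\wedge\beta$ with $\alpha,\beta$ smooth. Also, $\iota$ is contraction with $\bar u\partial_{\bar u}$.

It follows that the pullback of $p_k$ is divisible by $\bar u^{k-1}$. By (12), $p_k=u^{1-k}\sigma^{k-1}q_k$ with $q_k$ smooth on $\mathrm{Bl}$. Therefore
$$j^\ell K_t=\sum_{k=1}^mu^{1-k}q_k\,\frac1t\Big(\frac\sigma t\Big)^{k-1}e^{-\sigma/t}+e^{-\sigma/t}p_0(t)+\kappa(t). \tag{13}$$

**Integration in $t$.** For $\rho>0$,
$$\int_0^1\Big(\frac\rho t\Big)^{k-1}e^{-\rho/t}\,\frac{dt}t=\int_\rho^\infty v^{k-2}e^{-v}\,dv .$$
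For $k\ge2$ this is an entire function of $\rho$. For $k=1$ it is $-\log\rho$ plus an entire function.

For the term involving $p_0$, we use
$$\int_0^1t^je^{-\rho/t}dt=\rho^{j+1}\int_\rho^\infty v^{-j-2}e^{-v}dv=\frac{(-1)^j}{(j+1)!}\rho^{j+1}\log\rho+\text{entire}.$$
Let $\sum_j p_{0,j}t^j$ be the Taylor series of $p_0$. By Borel's lemma, choose a smooth family $B(\rho)$ with Taylor series $\sum_j(-1)^jp_{0,j}\rho^{j+1}/(j+1)!$. Consider
$$\int_0^1e^{-\rho/t}p_0(t)\,dt-B(\rho)\log\rho .$$
For any $J$, the Taylor remainder $t^J\cdot(\text{smooth})$ of $p_0$ contributes a $C^J$ function on $\rho\geq0$. The corresponding remainder of $B$ contributes $\rho^{J+1}\log\rho\cdot(\text{smooth})$, which is also $C^J$. The other logarithmic terms cancel. So the displayed difference is smooth, jointly in $\rho\geq0$ and the space variables.

Substituting $\rho=\sigma$ and using (12) gives the stated form of $j^\ell P$.

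**Pullback to $X$.** Under any of the maps $X\to\mathrm{Bl}$, the function $u$ pulls back to a holomorphic function that vanishes only on the boundary. Locally it is therefore a unit times a monomial in $x_1,\dots,x_d$. Thus every edge factor has divisorial singularities, and so does their product. ∎

Let $\tilde\sigma$ be smooth, positive off the diagonal, and equal to $\sigma$ near it. The last paragraph and (12) also show that $\prod_{v<v'}\tilde\sigma(z_v,z_{v'})$ is a defining function.

## 5. Convergence: proof of Theorem A(3)–(5)

**Lemma 3.** *Let $N\in\mathbb Z_{\ge0}^d$, and let $\Phi$ be smooth on a closed polydisc centered at $0\in\mathbb C^d$. Write $x_i=r_ie^{\sqrt{-1}\vartheta_i}$. Then, uniformly in the radii $r_i>0$,*
$$\Big|\int_{[0,2\pi]^d}x^{-N}\Phi(x)\,d\vartheta\Big|\le C_N\|\Phi\|_{C^{|N|}} .$$

*Proof.* Take $d=1$ and $N\ge1$. The Taylor polynomial of $\Phi$ of degree $N-1$ contributes nothing, because $x^{a-N}\bar x^b$ has mean zero when $a<N$. Put $\partial_r=e^{\sqrt{-1}\vartheta}\partial_x+e^{-\sqrt{-1}\vartheta}\partial_{\bar x}$. By Taylor's formula, the integral equals
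$$\int_0^{2\pi}\!\!\int_0^1e^{-\sqrt{-1}N\vartheta}\,\frac{(1-v)^{N-1}}{(N-1)!}\,(\partial_r^N\Phi)(vx)\,dv\,d\vartheta .$$
For general $d$, apply this formula successively in each variable with $N_i\geq 1$. ∎

**Local form of the integrand.** By (13), locally on $\mathrm{Bl}$ we can write
$$j^\ell K_t(y)=u^{1-m}\,\Psi(t,\sigma(y),y).$$
Here $\Psi(t,\rho,y)$ is a smooth form in $y$, depending on parameters $t\in(0,1]$ and $\rho>0$, and
$$|(\rho\partial_\rho)^a\partial_y^b\Psi|\le C_{a,b}\big(1+t^{-1}e^{-\rho/2t}\big). \tag{14}$$
The symbol $\partial_y^b$ denotes arbitrary real derivatives in $y$ at fixed $\rho$.

Fix a defining function $\varrho$ and a point $x_0\in X$. Take holomorphic coordinates centered at $x_0$ with $\varrho=f\prod_{i\le d}|x_i|^{2b_i}$. If $d\ge1$, replace $x_1$ by $f^{1/(2b_1)}x_1$. This gives *smooth* coordinates near $x_0$ in which
$$\varrho=\prod_{i\le d}|x_i|^{2b_i}.$$

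Let $e$ be an edge with distinct vertices whose positions coincide at $x_0$. In the new coordinates, the pullbacks of $u$ and $\sigma$ along $e$ still have the form
$$u_e=(\text{smooth nonvanishing function})\cdot x^{a_e},\qquad\sigma_e=s_e(x)|x^{a_e}|^2,$$
with $a_e\in\mathbb Z_{\ge0}^d$ and $s_e>0$ smooth. Every other edge, including every self-loop, contributes a factor that is smooth up to $t_e=0$. For those edges set $a_e=0$.

By a finite partition of unity on $X$, we may assume that the integrand is supported in a polydisc of radius less than $1$ in such coordinates. Introduce independent parameters $r=(r_1,\dots,r_d)$, and replace the argument $\sigma_e$ of each $\Psi$ by $s_e(x)r^{2a_e}$. The top-degree part of $\Omega_\varphi(K_{t_e})$ is then Lebesgue measure times
$$x^{-N}\,\Phi(t,r,x)\big|_{r_i=|x_i|},\qquad N=(m-1)\sum_ea_e .$$

At fixed $r$, differentiating $s_e(x)r^{2a_e}$ in $x$ acts on $\Psi$ as a smooth multiple of $\rho\partial_\rho$. So (14) gives, for some $c>0$,
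$$\|\Phi(t,r,\cdot)\|_{C^{|N|}}\le C\|\varphi\|_{C^{|N|}}\prod_e\big(1+t_e^{-1}e^{-c\,r^{2a_e}/t_e}\big). \tag{15}$$

**The main estimate.** Let $G(t,r)$ be the integral of $x^{-N}\Phi(t,r,x)$ over the angles of the torus $|x_i|=r_i$, $i\le d$, and over the coordinates $x_i$ with $i>d$. By Lemma 3, $|G(t,r)|$ is bounded by a constant times the right side of (15).

For $0<\delta<1$ and $0<\rho\le1$,
$$\int_0^1t^{-\delta}\big(1+t^{-1}e^{-c\rho/t}\big)\,dt\le C_\delta\,\rho^{-\delta}.$$
Choose $\delta$ so that $\delta\sum_ea_{e,i}<1$ for every $i$, in each of the finitely many charts. Then
$$\iint|G(t,r)|\prod_et_e^{-\delta}dt_e\prod_ir_i\,dr_i\le C\|\varphi\|_{C^{|N|}}\prod_i\int_0^1r_i^{\,1-2\delta\sum_ea_{e,i}}dr_i<\infty. \tag{16}$$

For fixed positive $t_e$ the original integrand is smooth. Its integral is therefore $\int G(t,r)\prod_i r_i\,dr_i$, and (16) proves (3).

**Proof of (4) and (5).** Expand the product of the propagators (3). Each edge carrying the smooth kernel $S$ can be absorbed into the test form. It is therefore enough to treat $S=0$, for $\Gamma$ and its finitely many subgraphs.

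The integral in (4) is then, in each chart,
$$\iint \mathbf 1_{\{r^{2b}>\eta\}}\prod_e\mathbf 1_{\{t_e>\epsilon_e\}}\;G(t,r)\prod_e dt_e\prod_ir_i\,dr_i .$$
Fubini's theorem applies here because the original integrand is bounded on the region of integration when $\eta>0$ or all $\epsilon_e>0$.

By (16) and dominated convergence, the sum over charts tends to
$$\int_{(0,1]^{\Gamma_1}}\Big(\int_{M^{\Gamma_0}}\Omega_\varphi(K_{t_e})\Big)\prod_e dt_e .$$
This limit does not involve $\varrho$, and by (3) it is a current. This proves (4).

For (5), the kernel $P^{(s)}$ is of class $C^\ell$ when $\operatorname{Re}s$ is large. The graph integral is then the last display with $\prod_et_e^{s_e}$ inserted. By (3), this is holomorphic for $\operatorname{Re}s_e>-\delta$ and has the required value at $0$. ∎

In the Kähler case, $\int_0^\infty t^s\bar\partial^*e^{-t\Delta}dt$ differs from $P^{(s)}$ by an entire family of smooth kernels vanishing at $s=0$. So (5) also holds for the spectral regularization $\bar\partial^*\Delta^{-1-s}$.

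## 6. Divergence in the Hodge gauge: proof of Theorem B(1)

In this section $K_t=\bar\partial^*e^{-t\Delta}$. Put
$$F(t)=\operatorname{Str}\big(\phi K_{t_1}f_1K_{t_2}\cdots f_{n-2}K_{t_{n-1}}\big),\qquad T=t_1+\dots+t_{n-1}.$$
The supertrace in the theorem is $\int_{[\epsilon,\infty)^{n-1}}F\,dt$.

Composition of operators corresponds to wedging their kernels and integrating over the middle point. The supertrace is the integral over the diagonal of the $E$-trace of the kernel. So this quantity is the graph integral of a cycle, with $\phi,f_1,\dots,f_{n-2}$ at its vertices.

Let $v_j=[\bar\partial^*,f_j]=-g^{i\bar k}(\partial_if_j)\iota_{\bar k}$. Since $(\bar\partial^*)^2=0$ and $\bar\partial^*$ commutes with $\Delta$,
$$F(t)=\operatorname{Str}\big(\phi\,e^{-t_1\Delta}v_1e^{-t_2\Delta}\cdots v_{n-2}\,\bar\partial^*e^{-t_{n-1}\Delta}\big). \tag{17}$$

We use the standard algebraic fact about the pointwise supertrace [BGV, Proposition 3.21]. It vanishes on products of fewer than $2n$ of the operators $\mathsf e^k,\iota_{\bar k}$. On products of exactly $2n$ of them, it is alternating and not identically zero.

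We also need the first-order coefficients of $\Delta$. From $\Delta=[\mathsf e^j,\bar\partial^*]\partial_{\bar j}+\mathsf e^j[\partial_{\bar j},\bar\partial^*]$ and (4), they are
$$B^i=-(\partial_{\bar j}g^{i\bar k})\,\mathsf e^j\iota_{\bar k},\qquad C^{\bar j}=[\mathsf e^j,\tau]-g^{i\bar j}(A_i+\theta_i). \tag{18}$$
Each is an endomorphism of $E$ plus a scalar linear combination of the operators $\mathsf e^a\iota_{\bar b}$.

**Step 1: moving the heat operators together.** We show that, for $T\le1$,
$$F(t)=\operatorname{Str}\big(\phi\,v_1\cdots v_{n-2}\,\bar\partial^*e^{-T\Delta}\big)+O(T^{-n+1/2}). \tag{19}$$
For $n=2$ there is nothing to prove.

Consider a product of the operators $e^{-t_j\Delta}$ and of fixed differential operators of total order $p$. Its supertrace is $O(T^{-n-p/2})$. Indeed, some $t_j$ is at least $T/(n-1)$. The other heat operators are uniformly bounded on every Sobolev space. By cyclicity, the supertrace is bounded by a constant times $\operatorname{Tr}\big((1+\Delta)^{p/2}e^{-t_j\Delta}\big)=O(T^{-n-p/2})$.

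Fix $T$ and put $s_j=t_1+\dots+t_j$. Then (17) is a smooth function on the closed simplex $0\le s_1\le\dots\le s_{n-2}\le T$. Differentiation in $s_j$ replaces $v_j$ by $-[\Delta,v_j]$. Each such commutator raises the order by at most one, because $\Delta$ has scalar principal symbol. So the second derivatives in $s$ are $O(T^{-n-3/2})$.

The first derivative in $s_j$ at $s=0$ is $-\operatorname{Str}(Y_je^{-T\Delta})$, where
$$Y_j=\phi\,v_1\cdots[\Delta,v_j]\cdots v_{n-2}\,\bar\partial^* .$$
By (18), the first-order coefficients of $[\Delta,v_j]$ are linear in the $\iota_{\bar k}$. The second-order coefficients of $Y_j$ are thus sums of products of $2n-2$ generators, and have supertrace zero. By (6), the $T^{-n-1}$ term of $\operatorname{Str}(Y_je^{-T\Delta})$ vanishes. Hence the first derivatives at $s=0$ are $O(T^{-n})$.

Since $|s_j|\le T$, Taylor's formula at $s=0$ gives (19).

**Step 2: the leading coefficient.** View the heat kernel as endomorphism-valued, and put $\Phi_0=\pi^na(0,z,w)$, so that $\Phi_0(w,w)=\mathrm{id}$. Since $d\sigma$ vanishes on the diagonal,
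$$(\bar\partial^*e^{-T\Delta})(w,w)=(\pi T)^{-n}(\bar\partial^*\Phi_0)(w,w)+O(T^{1-n}).$$

Choose coordinates with $g_{i\bar j}(w)=\delta_{ij}$. By (8), the first transport equation is
$$\big(g^{i\bar j}(\sigma_i\partial_{\bar j}+\sigma_{\bar j}\partial_i+\sigma_{i\bar j})-n-B^i\sigma_i-C^{\bar j}\sigma_{\bar j}\big)\Phi_0=0 .$$
The coefficient of $\zeta^i$ shows that $\partial_i\Phi_0(w,w)=C^{\bar i}(w)+\text{scalar}$.

Write $\equiv$ for equality modulo $\operatorname{End}E\otimes\operatorname{span}(\iota_{\bar k})$. We have
$$\sum_i\iota_{\bar i}\,[\mathsf e^i,\mathsf e^k\iota_{\bar a}\iota_{\bar b}]=\iota_{\bar b}\mathsf e^k\iota_{\bar a}-\iota_{\bar a}\mathsf e^k\iota_{\bar b}\equiv2\,\mathsf e^k\iota_{\bar a}\iota_{\bar b}.$$
So (4) and (18) give
$$(\bar\partial^*\Phi_0)(w,w)\equiv-\sum_i\iota_{\bar i}[\mathsf e^i,\tau]+\tau\equiv-\tau .$$

After multiplication by $\phi v_1\cdots v_{n-2}$, the discarded terms contain only $2n-2$ generators, so they have supertrace zero. The product $\phi v_1\cdots v_{n-2}\tau$ contains exactly $2n$ generators. Under $\mathsf e^k\mapsto d\bar z^k$ and $\iota_{\bar k}\mapsto dz^k$, the operator $v_j$ becomes $-\partial f_j$ and $\tau$ becomes $\sqrt{-1}\,\partial\omega$. Hence there is $c_n'\neq0$, depending only on $n$, such that for $T\leq 1$,
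$$F(t)=c_n'\operatorname{rk}E\;T^{-n}\int_M\partial\omega\wedge\partial f_1\wedge\dots\wedge\partial f_{n-2}\wedge\phi+O(T^{-n+1/2}).$$

**Step 3: integration.** For $T\ge1$, $F$ decays exponentially in $T$. Indeed, the factor $K_{t_j}$ with the largest time decays exponentially in every $C^k$ norm, and the other factors are uniformly bounded from $H^{s+1}$ to $H^s$ for every $s$. Moreover
$$\int_{[\epsilon,\infty)^{n-1}}T^{-n}dt=\frac1{(n-1)\,(n-1)!\;\epsilon},\qquad\int_{[\epsilon,\infty)^{n-1}}T^{-n+1/2}dt=O(\epsilon^{-1/2}).$$
This proves the asymptotic formula.

If $g$ is not Kähler, then $n\geq2$ and $\partial\omega\ne0$ at some point. Take the $f_j$ to agree near that point with suitable coordinate functions. Then the $(n,1)$-form $\partial\omega\wedge\partial f_1\wedge\dots\wedge\partial f_{n-2}$ is nonzero. Some $\phi$ pairs nontrivially with it, and the corresponding graph integral diverges.

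If $g$ is Kähler, all graph integrals converge by Theorem A. ∎

## 7. Singularities of the Hodge propagator: proof of Theorem B(2)

Kähler metrics, including all metrics when $n=1$, are covered by Theorem A. Assume $n\ge2$.

Fix $w$, and take coordinates with $g_{i\bar j}(w)=\delta_{ij}$. Apply (4) to (6), use (7), and integrate in $t$. This gives the Bochner–Martinelli leading term
$$P^H(z,w)=c\,|\zeta|^{-2n}\,\iota(d^n\bar\zeta)\otimes\mathrm{id}_E+O(|\zeta|^{2-2n}),\qquad c\neq0. \tag{20}$$
We also have $\bar\partial_z^*P^H=0$.

Let $\mathcal A$ denote the functions with divisorial singularities in a chart $(u,\lambda,w)$ of $\mathrm{Bl}$. By Lemma 3, for each $f\in\mathcal A$ there is $k$ such that
$$\text{the mean of }f\text{ over the circle }|u|=r\text{ is }O(|\log r|^k). \tag{21}$$
This holds locally uniformly in $\lambda$ and $w$.

### 7.1 Necessity for $n\ge3$

Suppose $P^H$ has divisorial singularities. Expand it in the coframe $d\bar\zeta,d\bar w$, and let $P_{[q]}$ be its part of degree $q$ in $d\bar w$. This part has degree $n-1-q$ in $d\bar\zeta$. Since
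$$d\bar u=d\bar\zeta^1,\qquad d\bar\lambda^j=\bar u^{-1}(d\bar\zeta^j-\bar\lambda^jd\bar\zeta^1),$$
the coefficients of $P_{[1]}$ lie in $\bar u^{2-n}\mathcal A$.

Substitute $d\bar z^k=d\bar\zeta^k+d\bar w^k$ in (4). This gives $\bar\partial^*_z=Y+\tau'$, where $\tau'$ is $\tau$ with $\mathsf e^k$ replaced by $d\bar w^k\wedge$. The operator $Y$ preserves the $d\bar w$-degree, has smooth coefficients, and involves only the derivatives $\partial/\partial\zeta^i$.

These derivatives lift to meromorphic vector fields on $\mathrm{Bl}$ with poles only on $u=0$, so they preserve $\bar u^{2-n}\mathcal A$. The equation $\bar\partial_z^*P^H=0$ gives $\tau'P_{[0]}=-YP_{[1]}$. Hence $\tau'P_{[0]}$ has coefficients in $\bar u^{2-n}\mathcal A$.

On the other hand, for fixed $w$ and $\lambda$, (20) gives
$$u^{n-1}\bar u^{n-2}\,\tau'P_{[0]}=|u|^{-2}\Big(c\,|\lambda|^{-2n}\,\tau'(w)\,\bar\lambda^j\iota_{\bar j}\,d^n\bar\zeta\otimes\mathrm{id}_E+O(|u|)\Big).$$
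The left side has coefficients in $\mathcal A$. By (21), $\tau'(w)\bar\lambda^j\iota_{\bar j}d^n\bar\zeta=0$. This holds for all $\lambda$ with $\lambda^1=1$, and hence by linearity for all $\lambda$.

Write $\tau'(w)=\sum_k d\bar w^k\wedge\iota_{b_k}$ with bivectors $b_k$. Contraction into a volume form is injective on trivectors, so $b_k\wedge\bar\lambda=0$ for all $\lambda$. As $n\ge3$, this forces $b_k=0$. Thus $\partial\omega(w)=0$. Since $w$ was arbitrary, $g$ is Kähler.

### 7.2 Sufficiency for $n=2$

On a surface, $d\omega=\theta\wedge\omega$ for a unique real one-form $\theta$, the Lee form. Its $(1,0)$-part is $\theta_idz^i$, with $\theta_i$ as in (4). The metric is locally conformally Kähler exactly when $d\theta=0$.

For a smooth real function $f$, put
$$g'=e^{-f}g,\qquad h'=e^fh. \tag{22}$$
The new Lee form is $\theta'=\theta-df$. The $L^2$ product on $\Omega^{0,1}(E)$ is unchanged. So on $(0,1)$-forms, the two adjoints of $\bar\partial$ differ only by a positive function.

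Let $P'$ be the Hodge propagator of $(g',h')$. We claim that $Z=P^H-P'$ is smoothing. It is a pseudodifferential operator, and $\bar\partial Z+Z\bar\partial$ is smoothing. Also $\bar\partial^*Z=0$: on $\Omega^{0,2}$ this follows from the previous paragraph, and on $\Omega^{0,1}$ it holds for degree reasons.

On $\Omega^{0,2}$, the operator $\bar\partial Z$ is smoothing. Hence $\Delta Z=\bar\partial^*\bar\partial Z$ is smoothing there, and so is $Z$, by ellipticity. It follows that $\bar\partial Z$ is also smoothing on $\Omega^{0,1}$, and the same argument applies there. This proves the claim.

Now suppose $d\theta=0$, and fix $p\in M$. Choose $f\in C^\infty(M,\mathbb R)$ with $df=\theta$ near $p$. Then $g'$ is Kähler near $p$, so its adjoint of $\bar\partial$ has the form (1) there. By Proposition 2 and §4, $P'$ has divisorial singularities over a neighborhood of $(p,p)$. By the claim, so does $P^H$.

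### 7.3 Necessity for $n=2$

Suppose $P^H$ has divisorial singularities, and fix $w\in M$. In (22), choose $f$ with $f(w)=0$ and $df(w)=\theta(w)$. Then $d\omega'(w)=0$. So there are holomorphic coordinates centered at $w$ with
$$g'_{i\bar j}=\delta_{ij}+\gamma_{i\bar j}+O(|z|^3),$$
where $\gamma_{i\bar j}$ is homogeneous quadratic in $z,\bar z$. Choose a holomorphic frame with $h'(w)=\mathrm{id}$.

Pull $P^H$ back to $M\times\{w\}$, multiply it by the matrix $h'$, and let $\beta=\beta_{\bar j}d\bar z^j$ be a diagonal entry. By (20),
$$\beta=c\,|z|^{-4}(\bar z^1d\bar z^2-\bar z^2d\bar z^1)+O(|z|^{-2}).$$
The equation $\bar\partial_z^*P^H=0$ says that, for $z\neq0$,
$$\partial_iY^i=0,\qquad Y^i=(\det g')\,g'^{\,i\bar j}\beta_{\bar j}.$$
Let $\mu(r)$ be the mean of $\sum_i\bar z^iY^i$ over the sphere $|z|=r$. By the divergence theorem, $r^2\mu(r)$ is constant for small $r$.

We compute the limit of $\mu(r)$. We have
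$$(\det g')g'^{\,i\bar j}=(1+\operatorname{tr}\gamma)\delta_{ij}-\gamma_{j\bar i}+O(|z|^3).$$
Also $\iota\beta=\bar z^j\beta_{\bar j}=O(|z|^{-1})$, because $\iota$ annihilates the leading term of $\beta$. Therefore
$$\sum_i\bar z^iY^i=\iota\beta-c\,|z|^{-4}\sum_i\bar z^i(\gamma_{2\bar i}\bar z^1-\gamma_{1\bar i}\bar z^2)+O(|z|).$$

The form $\beta$ has divisorial singularities, and $\iota$ is contraction with $\bar u\partial_{\bar u}$. Hence $\iota\beta\in\bar u\mathcal A=|u|^2\mathcal A$. The sphere is fibered by circles on which $\lambda$ and $|u|$ are constant. By (21), the spherical mean of $\iota\beta$ tends to zero.

In the second term, only the holomorphic quadratic part of $\gamma$ has nonzero mean. On the unit sphere, $z^az^b\bar z^c\bar z^d$ has mean $(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})/6$. Thus
$$\lim_{r\to0}\mu(r)=-\frac c6\sum_i\big(\partial_i\partial_1g'_{2\bar i}-\partial_i\partial_2g'_{1\bar i}\big)(w)=\frac c6\,(\partial_1\theta_2'-\partial_2\theta_1')(w).$$
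The last equality follows from the formula for $\theta_i$ in §2.1.

This limit is finite and $r^2\mu(r)$ is constant, so $\mu$ vanishes identically. Since $d\theta'=d\theta$, we conclude that $(d\theta)^{2,0}(w)=0$ for every $w$.

Hence the real form $d\theta$ has type $(1,1)$. Differentiating $d\omega=\theta\wedge\omega$ gives $d\theta\wedge\omega=0$, so $d\theta$ is anti-self-dual. By Stokes' theorem,
$$\|d\theta\|_{L^2}^2=-\int_Md\theta\wedge d\theta=0 .$$
Thus $g$ is locally conformally Kähler. This completes the proof of Theorem B. ∎
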